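# The square-root threshold for forbidden balanced patterns in the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a word with $d$ plus signs and $d$ minus signs. Karpas and Long proved that if $d<c\log\log n$, then a family of subsets of $[n]$ in which no two sets differ in the pattern $P$ has density $o(1)$. They asked for a better density bound and a larger range of $d$. We prove that the density is $O(d^2/n)$ for every such $P$, which gives the optimal range $d=o(\sqrt n)$. For the alternating pattern we show that the maximum density is $\Theta(d/n)$, answering another of their questions. We also determine the threshold of every individual pattern up to logarithmic factors. The proof combines Long's averaging over nearly uniform random chains with a first-passage lemma for closed walks.

## 1. Introduction

A *$d$-balanced pattern* is a word $P=P_1\cdots P_{2d}\in\{+,-\}^{2d}$ in which each sign occurs $d\ge1$ times. We identify the signs with $\pm1$. For $A,B\subseteq[n]$, write $\operatorname{pat}(A,B)=P$ if
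$$A\triangle B=\{p_1<\dots<p_{2d}\}\qquad\text{and}\qquad p_i\in A\iff P_i=+.$$
A family is *$P$-free* if it contains no such pair $A,B$.

Let $\delta(n,P)$ be the maximum density of a $P$-free family in $2^{[n]}$, and let $\delta(n,k,P)$ be the maximum density of a $P$-free family in $\binom{[n]}k$. A balanced pattern only relates sets of equal size, so
$$\delta(n,P)=2^{-n}\sum_{k=0}^n\binom nk\,\delta(n,k,P).\tag{1}$$
Two basic examples are the *interval pattern* $\mathrm{IP}(d)=+^d-^d$ and the *alternating pattern* $\mathrm{AP}(d)=(+-)^d$. All logarithms are natural.

### Previous results

The problem grew out of Kalai's questions on Sperner-like conditions. Leader and Long [5] studied tilted Sperner families. Long [6] treated an ordered version, and Gerbner and Vizer [1] improved his bound. Karpas and Long [3] introduced the problem for general patterns. For $2k\le n$ they proved the following bounds, which to my knowledge are the best previously known.

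* **General patterns.** Every $d$-balanced $P$ satisfies
$$\delta(n,k,P)\le(8d)^{5d}\,k^{-6d\,8^{-d}}.$$
In particular, $\delta(n,P)=o(1)$ when $d<c\log\log n$.
* **Interval patterns.** We have $\delta(n,k,\mathrm{IP}(d))=O(d^2/k)$. On the middle layer there are $\mathrm{IP}(d)$-free families of density $\Omega(\max\{1/(nd),\,d^2/n^{3/2}\})$ when $d=o(\sqrt n)$, and of density $\Omega_c(1)$ when $d=c\sqrt n$.
* **Alternating patterns.** We have $\delta(n,k,\mathrm{AP}(d))=O(1/\log(k/d^2))$. In particular, $\delta(n,\mathrm{AP}(d))=o(1)$ when $d=o(\sqrt n)$.

In [3, Section 5] they pose the problem of improving the general density bound and extending the range of $d$ in which every $d$-balanced pattern forces density $o(1)$. After their Theorem 3 they also leave open whether the range $d=o(\sqrt n)$ is tight for alternating patterns.

### New results

Put $h_s=P_1+\dots+P_s$, so that $h_0=h_{2d}=0$. The *height* of $P$ is $H=\max_s|h_s|\le d$.

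**Theorem 1.** *If $P$ is a $d$-balanced pattern of height $H$, then*
$$\delta(n,P)\le 5000\,\frac{dH}{n},\qquad \delta(n,k,P)\le 5000\,\frac{dH}{\min\{k,n-k\}}\quad(0<k<n).$$

**Theorem 2.**

(a) *If $d\le n$, then $\delta(n,k,\mathrm{AP}(d))\ge d/(2n)$ for every $k$, and hence $\delta(n,\mathrm{AP}(d))\ge d/(2n)$.*

(b) *Let $P=(+^H-^H)^b$, $d=bH$ and $x=\min\{1,dH/n\}$. Then*
$$\delta(n,P)\ge 2^{-14}\,\frac{x}{\log(e/x)}.$$

Together these answer both questions.

**Corollary 3.**

(a) *With $x=\min\{1,d^2/n\}$,*
$$2^{-14}\frac{x}{\log(e/x)}\ \le\ \max_{P\ d\text{-balanced}}\delta(n,P)\ \le\ 5000\,x .$$
*Thus all $d$-balanced patterns force density $o(1)$ if and only if $d=o(\sqrt n)$. For fixed $d$, the maximum is $\Theta_d(1/n)$.*

(b) *Uniformly for $d\le n/2$, we have $\delta(n,\mathrm{AP}(d))=\Theta(d/n)$, and the same holds on the middle layer. Thus the alternating pattern forces density $o(1)$ if and only if $d=o(n)$.*

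The threshold of an individual pattern is governed by its *quadratic variation*
$$V(P)=\max\Big\{\sum_{i=1}^r(h_{s_i}-h_{s_{i-1}})^2:\ r\ge1,\ 0\le s_0<\dots<s_r\le 2d\Big\}\ \ge\ 2d.$$

**Theorem 4.** *There is an absolute constant $C$ such that, for every $d$-balanced $P$ and every $n\ge2$:*

(a) $\delta(n,P)\le C\,V(P)\log^3(2d)/n$;

(b) *if $V(P)>8n\log n$, then $\delta(n,P)\ge1-1/n$.*

So, with $V=V(P)$, the least $n$ for which $\delta(n,P)<1/2$ is $\Omega(V/\log V)$ and $O(V\log^3V)$.

### Method

The starting point is Long's form of Katona's averaging method [4], used in [6, Section 3]. Long averages over a random chain of sets whose members are not exactly uniformly distributed. He shows that their likelihood ratios are controlled once their intersections with certain fixed intervals have typical sizes.

In Long's chain, any two members form a forbidden pair. No such chain is apparent for a general pattern. We average instead over *closed walks* whose steps have the signs of $P$ but whose positions are out of order. Section 2 shows that every such walk starting in a $P$-free family has a step that crosses a critical position, and that this position depends only on the current set and the step number. Section 3 slides the walk along $[n]$ and bounds likelihood ratios as Long does, to show that such crossings are rare.

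For $X,I\subseteq[n]$, write $S_X(I)=|I\cap X|-|I\setminus X|$. We use Hoeffding's inequality [2] in its maximal form: for independent uniform signs $\varepsilon_i$, real numbers $c_i$ and $z>0$,
$$\Pr\Big(\max_r\sum_{i\le r}c_i\varepsilon_i\ge z\Big)\le\exp\Big(-\frac{z^2}{2\sum_i c_i^2}\Big).\tag{2}$$

## 2. The first-passage lemma

A *$(+)$-flip at $p$* adds $p$ to a set not containing it. A *$(-)$-flip at $p$* removes $p$ from a set containing it.

A *$P$-walk of length $s\le 2d$* is a sequence of sets $Y_0,\dots,Y_s\subseteq[n]$ in which $Y_i$ is obtained from $Y_{i-1}$ by a $P_i$-flip at some position $p_i$. The walk is *increasing* if $p_1<\dots<p_s$. A family $\mathcal A$ is $P$-free exactly when no increasing $P$-walk of length $2d$ starts and ends in $\mathcal A$.

Given $\mathcal A$, define for $1\le s\le2d$ and $Y\subseteq[n]$
$$\tau_s(Y)=\min\{p_s:\ Y_0,\dots,Y_s\text{ is an increasing }P\text{-walk},\ Y_0\in\mathcal A,\ Y_s=Y\},$$
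with $\min\emptyset=\infty$. These labels are similar to those in standard proofs of the Erdős–Szekeres theorem on monotone subsequences.

**Lemma 5.** *Let $\mathcal A$ be $P$-free. Let $Y_0,\dots,Y_{2d}$ be any $P$-walk with $Y_0,Y_{2d}\in\mathcal A$, and let $p_1,\dots,p_{2d}$ be its positions. Then for some $1\le s<2d$,*
$$p_{s+1}\le\tau_s(Y_s)\le p_s.$$

*Proof.* We have $\tau_1(Y_1)\le p_1$. Since $\mathcal A$ is $P$-free, $\tau_{2d}(Y_{2d})=\infty$. So there is an $s$ with $\tau_s(Y_s)\le p_s$ and $\tau_{s+1}(Y_{s+1})>p_{s+1}$.

Suppose that $\tau_s(Y_s)<p_{s+1}$. Take an increasing walk attaining $\tau_s(Y_s)$ and append the flip from $Y_s$ to $Y_{s+1}$. The resulting walk is increasing, so $\tau_{s+1}(Y_{s+1})\le p_{s+1}$, a contradiction. ∎

## 3. Averaging over closed walks

### Arcs and blocks

Call $i\in[2d]$ *opening* if $|h_i|>|h_{i-1}|$, and *closing* otherwise. Match each opening $i$ to the least $j>i$ with $|h_j|=|h_{i-1}|$. This is the usual matching of brackets. It partitions $[2d]$ into $d$ pairs $\alpha=(i,j)$, called *arcs*, any two of which are nested or disjoint.

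For an arc $\alpha=(i,j)$, the numbers $h_i,\dots,h_{j-1}$ are nonzero and so have a common sign $\sigma_\alpha$. We have $P_i=\sigma_\alpha$ and $P_j=-\sigma_\alpha$. Let $O_s$ be the set of arcs $(i,j)$ with $i\le s<j$. It is a nested chain of $|h_s|$ arcs, all with the sign of $h_s$.

Give each arc a positive integer weight $m_\alpha$, and put $M=\sum_\alpha m_\alpha$. Let $o_\alpha$ be the total weight of the arcs strictly containing $\alpha$. The *block* of $\alpha$ is
$$I_\alpha=\{o_\alpha+1,\dots,o_\alpha+m_\alpha\}\subseteq[M].$$
For each $s$, the blocks $I_\alpha$ with $\alpha\in O_s$ are pairwise disjoint.

Let $\alpha(s)$ be the arc having $s$ as an endpoint, and put
$$J_s=I_{\alpha(s)}\cup I_{\alpha(s+1)}\qquad(1\le s<2d).$$
Each $J_s$ is an interval, as the following cases show.

* If $s$ opens and $s+1$ closes, the two arcs coincide.
* If both open or both close, one arc lies immediately inside the other, so their blocks are adjacent.
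* If $s$ closes and $s+1$ opens, the two arcs lie inside the same arcs, so their blocks have the same left endpoint.

Every arc has two endpoints, and every endpoint contributes to at most two of the $J_s$. Hence
$$\sum_{s=1}^{2d-1}|J_s|\le4M.\tag{3}$$

For a set $X$ and an integer shift $t\ge0$, put
$$u_\alpha=u_\alpha(X,t)=\frac{\sigma_\alpha\,S_X(t+I_\alpha)}{m_\alpha}.$$
Call $(X,t)$ *good* if
$$\sum_{\alpha\in O_s}u_\alpha\le\frac14\quad\text{and}\quad\sum_{\alpha\in O_s}u_\alpha^2\le\frac14\qquad\text{for every }s.$$
This property depends only on $X\cap(t+[M])$. Call the weights *admissible* if

* **(A1)** $\sum_{\alpha\in O_s}1/m_\alpha\le1/8$ for every $s$; and
* **(A2)** for a uniformly random $X\subseteq[M]$, the pair $(X,0)$ is good with probability at least $1/2$.

**Proposition 6.** *If the weights are admissible, then $\delta(n,P)\le112M/n$.*

*Proof.* We may assume $M\le n/2$. We use the shifts $0\le t\le n-M$, of which there are $T=n-M+1>n/2$. Let $\mathcal A\subseteq 2^{[n]}$ be $P$-free, and let $X\subseteq[n]$ be uniformly random.

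**Step 1: a random closed walk.** Fix $t$, and suppose that $(X,t)$ is good. Then $|u_\alpha|\le1/2$ for every arc. The number of positions in $t+I_\alpha$ at which a $\sigma_\alpha$-flip can be applied to $X$ is
$$a_\alpha=m_\alpha(1-u_\alpha)/2>0.$$
Choose $q_\alpha$ uniformly among these positions, independently for the different arcs. Set
$$Y_s=X\triangle\{q_\alpha:\alpha\in O_s\}\qquad(0\le s\le2d).$$
The blocks of the arcs in $O_s$ are disjoint. So the opening step of $\alpha$ is a $\sigma_\alpha$-flip at $q_\alpha$, and its closing step undoes that flip. Hence $Y_0,\dots,Y_{2d}$ is a $P$-walk with $Y_0=Y_{2d}=X$. Its positions are $p_s=q_{\alpha(s)}$, and both $p_s$ and $p_{s+1}$ lie in the interval $t+J_s$.

**Step 2: likelihood ratios.** We claim that for all fixed $t$, $s$ and $Y\subseteq[n]$,
$$\Pr\big((X,t)\text{ is good and }Y_s=Y\big)\le3\cdot2^{-n}.\tag{4}$$
We may assume that this event has positive probability. For $\alpha\in O_s$, let $a'_\alpha$ be the number of positions in $t+I_\alpha$ at which a $(-\sigma_\alpha)$-flip can be applied to $Y$.

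Consider the outcomes of $(X,(q_\alpha)_{\alpha\in O_s})$ that belong to the event. In each of them, $q_\alpha$ is one of these $a'_\alpha$ positions, and $X$ is determined by $Y$ and the $q_\alpha$. So there are at most $\prod_{\alpha\in O_s}a'_\alpha$ such outcomes.

Each of these outcomes satisfies $a_\alpha=m_\alpha-a'_\alpha+1$ for $\alpha\in O_s$. They therefore share the same values $a_\alpha$ and $u_\alpha$ for $\alpha\in O_s$, and each has probability $2^{-n}\prod_{\alpha\in O_s}a_\alpha^{-1}$.

Now use $1+y\le e^y$, together with $(1-u)^{-1}\le e^{u+u^2}$ for $|u|\le1/2$. By goodness and (A1),
$$\prod_{\alpha\in O_s}\frac{a'_\alpha}{a_\alpha}
=\prod_{\alpha\in O_s}\frac{1+u_\alpha+2/m_\alpha}{1-u_\alpha}
\le\exp\sum_{\alpha\in O_s}\Big(2u_\alpha+u_\alpha^2+\frac2{m_\alpha}\Big)\le e<3.$$
This proves (4).

**Step 3: summing over shifts.** If $X\in\mathcal A$ and $(X,t)$ is good, then Lemma 5 gives an $s$ with $\tau_s(Y_s)\in t+J_s$. By (4),
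$$\Pr\big(X\in\mathcal A\text{ and }(X,t)\text{ is good}\big)\le3\cdot2^{-n}\sum_{s=1}^{2d-1}\sum_{Y\subseteq[n]}\mathbf 1[\tau_s(Y)\in t+J_s].$$
The value $\tau_s(Y)$ does not depend on $t$. So each indicator on the right equals $1$ for at most $|J_s|$ shifts.

Let $G=G(X)$ be the number of shifts $t$ for which $(X,t)$ is good. Summing over $t$ and using (3) gives
$$\mathbb E\big[\mathbf 1_{\mathcal A}(X)\,G\big]\le12M.\tag{5}$$

**Step 4: most sets have many good shifts.** By (A2), $\mathbb EG\ge T/2$. Goodness at $t$ and goodness at $t'$ are independent events when $|t-t'|\ge M$, and any two indicators have covariance at most $1/4$. Hence $\operatorname{Var}G\le TM/2$, and Chebyshev's inequality gives $\Pr(G<T/4)\le8M/T$. Combining this with (5),
$$\Pr(X\in\mathcal A)\le\frac{8M}T+\frac4T\cdot12M=\frac{56M}T\le\frac{112M}n.\qquad∎$$

## 4. Upper bounds

### Proof of Theorem 1

Give every arc the weight $m=40H$. Then $M=40dH$, and (A1) holds because $|O_s|\le H$.

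To check (A2), let $X\subseteq[M]$ be uniformly random, and put
$$U_r=\frac1m\,S_X\big(\{(r-1)m+1,\dots,rm\}\big)\qquad(1\le r\le H).$$
These variables are independent, with mean $0$ and variance $1/m$. All arcs in $O_s$ have the same sign, so
$$\sum_{\alpha\in O_s}u_\alpha=\pm(U_1+\dots+U_{|h_s|}),\qquad\sum_{\alpha\in O_s}u_\alpha^2\le U_1^2+\dots+U_H^2.$$
Kolmogorov's maximal inequality and Markov's inequality give
$$\Pr\Big(\max_{r\le H}|U_1+\dots+U_r|>\frac14\Big)\le\frac{16H}m=\frac25,\qquad
\Pr\Big(\sum_{r\le H}U_r^2>\frac14\Big)\le\frac{4H}m=\frac1{10}.$$
So (A2) holds, and Proposition 6 gives $\delta(n,P)\le4480\,dH/n$.

For a single layer we use an averaging observation from [3, Section 2]:
$$\delta(n,k,P)\le\delta(q,\ell,P)\qquad\text{if }0\le\ell\le k\text{ and }0\le q-\ell\le n-k.\tag{6}$$
To prove it, let $\mathcal A\subseteq\binom{[n]}k$ be $P$-free. Choose disjoint sets $Q,R\subseteq[n]$ of sizes $q$ and $k-\ell$ uniformly at random. The family $\{Z\in\binom Q\ell: R\cup Z\in\mathcal A\}$ is $P$-free on the ordered set $Q$, and its expected density equals the density of $\mathcal A$.

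With $q=\min\{k,n-k\}$, inequality (6) applies to every $0\le\ell\le q$. Averaging over $\ell$ as in (1) gives $\delta(n,k,P)\le\delta(q,P)\le4480\,dH/q$. ∎

### Proof of Theorem 4(a)

Define the *rise* of an arc $\alpha=(i,j)$ by
$$r_\alpha=\max_{i\le s<j}|h_s|-|h_{i-1}|\in[H].$$
If $\beta$ strictly contains $\alpha$, then $r_\beta>r_\alpha$. Put
$$\eta=\sum_{r=1}^H\frac1r,\qquad\lambda=32\log(6d),\qquad m_\alpha=\lceil\lambda\eta\,r_\alpha\rceil.$$
The arcs in $O_s$ have distinct rises, so $\sum_{\alpha\in O_s}1/m_\alpha\le1/\lambda$. In particular, (A1) holds.

For uniformly random $X$, the sum $\sum_{\alpha\in O_s}u_\alpha$ is a linear combination of independent signs whose squared coefficients add up to at most $1/\lambda$. By (2), it exceeds $1/4$ with probability at most $e^{-\lambda/32}=1/(6d)$. There are at most $d$ distinct nonempty sets $O_s$, since each is determined by its innermost arc.

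Also by (2), each of the $d$ arcs satisfies
$$\Pr\Big(u_\alpha^2>\frac{\lambda}{4m_\alpha}\Big)\le2e^{-\lambda/8}\le\frac1{3d}.$$
With probability at least $1-\frac16-\frac13=\frac12$, none of these events occurs, and then $(X,0)$ is good. So (A2) holds.

It remains to bound $M$. Arcs of a given rise $r$ are pairwise disjoint. Each such arc $(i,j)$ has an index $s$ with $i\le s<j$ and
$$|h_s-h_{i-1}|=|h_j-h_s|=r.$$
Using all the indices $i-1,s,j$ in the definition of $V(P)$ shows that at most $V(P)/(2r^2)$ arcs have rise $r$. Therefore
$$M\le2\lambda\eta\sum_\alpha r_\alpha\le2\lambda\eta\sum_{r=1}^H\frac{V(P)}{2r}=\lambda\eta^2\,V(P).$$
Since $\eta\le1+\log d$, Proposition 6 completes the proof. ∎

## 5. Lower bounds

The constructions combine two devices from [3]: restricting the sum of the elements of a set, and restricting its discrepancy on intervals.

Suppose that $\operatorname{pat}(A,B)=P$, with $A\triangle B=\{p_1<\dots<p_{2d}\}$. Put $p_0=0$, $p_{2d+1}=n+1$ and
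$$D(t)=|A\cap[t]|-|B\cap[t]|.$$
Then $D(t)=h_s$ for $p_s\le t<p_{s+1}$. Write $\Sigma(A)$ for the sum of the elements of $A$. Since $|A|=|B|$,
$$\Sigma(B)-\Sigma(A)=\sum_{t=1}^nD(t).\tag{7}$$
For an integer interval $I=(t,t']$, we also have
$$S_A(I)-S_B(I)=2\big(D(t')-D(t)\big).\tag{8}$$

**Lemma 7.** *Let $\mathcal T\subseteq2^{[n]}$ and $0<\kappa\le K$. Suppose that all $A,B\in\mathcal T$ with $\operatorname{pat}(A,B)=P$ satisfy $\kappa\le\sum_tD(t)\le K$. Then $\mathcal T$ has a $P$-free subfamily of size at least $\kappa|\mathcal T|/(2K)$.*

*Proof.* Choose a uniformly random half-open interval of length $\kappa$ on the circle $\mathbb R/2K\mathbb Z$. Keep the sets $A\in\mathcal T$ for which $\Sigma(A)$ lies in this interval. The expected number of sets kept is $\kappa|\mathcal T|/(2K)$.

The sums of any two kept sets are at circular distance less than $\kappa$. By (7), the sums of two members of $\mathcal T$ forming the pattern $P$ are at circular distance at least $\kappa$. So the kept family is $P$-free. ∎

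### Proof of Theorem 2(a)

For $\mathrm{AP}(d)$, the function $D$ takes only the values $0$ and $1$, and it equals $1$ at least $d$ times. Apply Lemma 7 with $\mathcal T=\binom{[n]}k$, $\kappa=d$ and $K=n$. The statement for the whole cube follows from (1). ∎

### Proof of Theorem 2(b)

Conditioning on the last coordinate shows that $\delta(n,P)$ is nonincreasing in $n$. We may therefore assume $n\ge dH$, so that $x=bH^2/n$. Put
$$L=\log(e/x)\ge1,\qquad w=\Big\lfloor\frac{H^2}{2^{10}L}\Big\rfloor.$$
Call an interval $I\subseteq[n]$ *steep for $A$* if $|I|\le w$ and $|S_A(I)|\ge H/2$. Let $Z(A)$ be the maximum number of pairwise disjoint steep intervals.

**Claim.** For uniformly random $A\subseteq[n]$, we have $\mathbb EZ(A)\le b/8$.

If $w=0$, then $Z=0$. Otherwise $H^2/(2^{11}L)\le w\le n$. Every interval of length at most $w$ lies in one of the windows $(jw,(j+2)w]\cap[n]$ with $0\le j<\lceil n/w\rceil$. There are at most $2n/w$ windows.

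If an interval $W$ of length at most $2w$ contains a steep interval, then some initial segment $I$ of $W$ has $|S_A(I)|\ge H/4$. By (2), this has probability at most
$$2e^{-H^2/(64w)}\le\rho:=2e^{-16L}\le\tfrac12.$$

Scan a window from left to right, restarting whenever the part scanned since the last restart contains a steep interval. This greedy procedure finds a largest collection of disjoint steep intervals in the window. The unscanned coordinates remain independent and uniform, so it finds at least $r$ intervals with probability at most $\rho^r$. The expected number found is therefore at most $2\rho$.

Since $n/H^2=b/x\le be^L$, we obtain
$$\mathbb EZ\le\frac{2n}w\cdot4e^{-16L}\le2^{14}Le^{-15L}\,b\le2^{14}e^{-15}\,b<\frac b8.$$
This proves the claim. By Markov's inequality, $\mathcal T=\{A:Z(A)\le b/4\}$ has density at least $1/2$.

Let $A,B\in\mathcal T$ satisfy $\operatorname{pat}(A,B)=P$. Then $0\le D\le H$, so $\sum_tD(t)\le K:=Hn$.

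For $1\le i\le b$, let $t_i$ be the position of the last plus sign in the $i$th copy of $+^H-^H$. Thus $D(t_i)=H$. Let $\ell_i\ge1$ be least with $D(t_i+\ell_i)\le H/2$. The position $t_i+\ell_i$ is no later than the end of the $i$th copy, so the intervals $[t_i,t_i+\ell_i]$ are pairwise disjoint.

If $\ell_i\le w$, then (8) shows that $(t_i,t_i+\ell_i]$ is steep for $A$ or for $B$. This happens for at most $Z(A)+Z(B)\le b/2$ indices $i$. Every other index has $\ell_i\ge w+1>H^2/(2^{10}L)$, and $D>H/2$ at the $\ell_i$ points $t_i,\dots,t_i+\ell_i-1$. Hence
$$\sum_tD(t)\ge\frac b2\cdot\frac H2\cdot\frac{H^2}{2^{10}L}=\frac{bH^3}{2^{12}L}=:\kappa.$$
We have $\kappa\le K$, so Lemma 7 gives
$$\delta(n,P)\ge\frac12\cdot\frac{\kappa}{2K}=\frac{x}{2^{14}L}.\qquad∎$$

### Proof of Corollary 3

For the displayed bounds in (a), use Theorem 1 with $H\le d$, and Theorem 2(b) with $b=1$ and $H=d$. The statement for fixed $d$ and part (b) follow from Theorems 1 and 2(a), since $\mathrm{AP}(d)$ has height $1$. ∎

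### Proof of Theorem 4(b)

Let $\mathcal T$ consist of the sets $A\subseteq[n]$ such that $S_A(I)^2\le8|I|\log n$ for every interval $I\subseteq[n]$. By (2), a uniformly random set violates this condition for a given $I$ with probability at most $2n^{-4}$. Hence $\mathcal T$ has density at least
$$1-\frac{n+1}{n^3}\ge1-\frac1n.\tag{9}$$

Suppose that $A,B\in\mathcal T$ and $\operatorname{pat}(A,B)=P$. Applying (8) to $(p_s,p_{s'}]$ gives
$$(h_{s'}-h_s)^2\le8(p_{s'}-p_s)\log n\qquad(0\le s<s'\le2d).$$
Summing along any sequence $s_0<\dots<s_r$ yields $V(P)\le8n\log n$. So $\mathcal T$ is $P$-free whenever $V(P)>8n\log n$. ∎

## 6. Remarks

**The middle layer.** For even $n$, equations (1), (2) and (6) give
$$\delta(n,n/2,P)\ge\delta(2n,P)-2e^{-n/4}.$$
So Theorem 2(b) transfers to the middle layer. For $d=o(\sqrt n)$ it gives
$$\delta(n,n/2,\mathrm{IP}(d))=\Omega\Big(\frac{d^2}{n\log(n/d^2)}\Big).$$
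This reduces the polynomial gap in [3] for interval patterns to a logarithmic one.

**Typical patterns.** Apply (9) with $2d$ in place of $n$ to a random word, and condition on the word being balanced, an event of probability at least $1/(2d+1)$. It follows that all but an $O(1/d)$ proportion of $d$-balanced patterns have $V(P)\le16d\log(2d)$. By Theorem 4(a), these patterns force density $o(1)$ whenever $d=o(n/\log^4n)$.

**What remains open.** The logarithmic gaps in the density bounds of Corollary 3(a) and in Theorem 4 remain. Karpas and Long also ask whether some balanced pattern forces superpolynomially small density. That question is not addressed here.
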